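\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\esi}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\hot}{{\mathsf{ht}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
\newcommand{\GRs}[1]{\widetilde{\mathbf A}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Galkin's lower bound for flag varieties]
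{Root posets and Galkin's lower bound for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\noindent
Let $X$ be a complex Fano manifold. If all quantum parameters are set to $1$, then small quantum
multiplication by $c_1(X)$ becomes a linear operator on the even cohomology of $X$.
Its spectral radius is denoted by $T(X)$. This number is the subject of Conjecture~$\mathcal O$
and enters the Gamma conjectures of Galkin, Golyshev and Iritani~\cite{GGI}.
For instance, $T(\BP^n)=n+1$. {\it Galkin's lower bound conjecture\/}~\cite{Ga} asserts that
\[
   T(X)\ge \dim X+1,\quad\text{with equality only if $X$ is a projective space.}
\]
It was proved for del Pezzo surfaces \cite{HKLY} and projective complete intersections \cite{Ke}.
Among homogeneous spaces, it was proved for Grassmannians \cite{ESSSW}, Lagrangian and maximal
orthogonal Grassmannians \cite{CH}, and quadrics \cite{Ke,SW}. These homogeneous spaces are
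cominuscule, and the eigenvalues of $c_1$ are known for them in closed form. On the other hand,
Hu, Ke, Li and Su \cite{HKLS} showed that the bound fails for certain $\BP^1$-bundles over $\BP^n$.
Thus it is neither a general property of Fano manifolds nor inherited from the base and the fibre of a
fibration.

In this article, we settle the conjecture for all homogeneous Fano manifolds.

\begin{thm}  \label{thm:main}
Let $X=G/P$, where $G$ is a complex semisimple group and $P\ne G$ is a parabolic subgroup.
Then $T(X)\ge\dim X+1$, and equality holds if and only if $X$ is a projective space.
\end{thm}

\noindent
The same conclusion follows for the complete intersections in $G/P$ whose anticanonical class has degree
at least $2$ on the Schubert lines, see Theorem~\ref{thm:ci}.

We do not compute $T(G/P)$, but estimate it in terms of the root poset.
Suppose that $G$ is simple, with Lie algebra $\g$. The subgroup $P$ determines a $\BZ$-grading
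$\g=\bigoplus_i\g(i)$, and $\dim X$ is the cardinality of the set $N$ of roots of positive degree.
Let $\rho$ be the half-sum of positive roots, and put
\[
     f(s)=s-2s\log s .
\]

\begin{thm}  \label{thm:entropy}
For every $t>0$, we have \ $T(G/P)\ge\sum_{\beta\in N}f\bigl((\rho,\beta)/t\bigr)$. Equivalently,
\[
   T(G/P)\ge\frac{2}{\sqrt e}\prod_{\beta\in N}p_\beta^{-p_\beta},\qquad\text{where }\
   p_\beta=\frac{(\rho,\beta)}{\sum_{\gamma\in N}(\rho,\gamma)} .
\]
\end{thm}

\noindent
The dimension appears because $\int_0^1f(s)\,ds=1$. For $\BP^n$ and $t=n+1$, the sum equals
$n+\frac12+o(1)$, so little is lost in the extremal case.

The combinatorial method has parallels in Panyushev's work on weight posets \cite{P08}. He obtains the
posets of the spaces $\g(i)$ by cutting edges of prescribed types in the Hasse diagram of the positive roots. He then counts
edges one type at a time, subtracts the contribution of $\g(0)$, expressed through Coxeter
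numbers, and reduces to gradings defined by one simple root. Here,
a multiplicative count of the edges of a given type (Proposition~\ref{prop:edges})
writes a solution of the Toda equations as a sum over roots. Comparison with these solutions gives a
lower bound for $T(X)$ that is additive when the edge types are cut one after another.

The geometric input is Peterson's description of quantum cohomology via the affine Grassmannian,
proved by Lam and Shimozono \cite{LS}. The relation between quantum cohomology of $G/B$ and the Toda
lattice is due to Givental and Kim \cite{GK,Ki}, and the use of Schubert positive points goes back to
Rietsch \cite{Ri}, see also \cite{LR}. Theorem~\ref{thm:entropy} and its refinement,
Theorem~\ref{thm:chain}, are proved without the classification. The passage to Theorem~\ref{thm:main}
is case-by-case.

The article is arranged as follows. In \S\,\ref{sec:roots}, we prove the required facts on root
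posets. In \S\,\ref{sec:toda}, a Toda trajectory is attached to $G/P$, and in \S\,\ref{sec:bounds}
it is used to estimate $T(G/P)$. The resulting sums over roots are examined in \S\,\ref{sec:cases}.
Galkin's bound is deduced in \S\,\ref{sec:final}.

\section{Generalities on root posets}  \label{sec:roots}

\subsection{Roots and gradings}
Up to the end of \S\,\ref{sec:cases}, the group $G$ is simple and simply connected. We write
$\Delta^+$ for the positive roots, $\Pi=\{\ap_1,\dots,\ap_n\}$ for the simple roots (numbered as in
\cite{Bo}), and $W$ for the Weyl group. The long roots have square length $2$. Put
\[
  \nu_\beta=2/(\beta,\beta),\qquad \nu_i=\nu_{\ap_i},\qquad \beta^\vee=\nu_\beta\beta,\qquad
  |\beta|=(\rho,\beta).
\]
We call $|\beta|$ the {\it weighted height\/} of $\beta$. In the simply-laced case it is the usual
height $\hot(\beta)$. The Euclidean norm is denoted by $\|\cdot\|$.

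A subset $I\subset\Pi$ generates a semisimple subalgebra $\g_I$, with positive roots $\Delta^+_I$ and
half-sum $\rho_I$. Since $\rho-\rho_I$ is orthogonal to $I$, we have
\[
   a_I:=\|2\rho_I\|^2=2\sum_{\beta\in\Delta^+_I}|\beta| .
\]
If $I$ is connected, with highest root $\theta_I$, then we set $h_I=|\theta_I|+(\theta_I,\theta_I)/2$.
This is the dual Coxeter number of $\g_I$ multiplied by $(\theta_I,\theta_I)/2$.
In particular, $h:=h_\Pi$ is the {\sl dual\/} Coxeter number of $\g$.
The number $h_I$ increases with $I$, and inspection shows that $h_I\le h-1$ for $I\ne\Pi$.
The strange formula of Freudenthal and de Vries reads $a_I=h_I\dim\g_I/3$.

For $J\subsetneq\Pi$, let $P_J$ be the parabolic subgroup whose Levi factor has simple roots $J$.
The roots in $\Pi\setminus J$ are said to be {\it coloured}. As in \cite{P08}, the corresponding
$\BZ$-grading is called $k$-{\it standard\/} if there are $k$ coloured roots.
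A connected set $I$ and a root $\ap\in I$ define a $1$-standard grading of $\g_I$, and we put
\begin{gather*}
  N(I,\ap)=\Delta^+_I\setminus\Delta^+_{I\setminus\{\ap\}},\qquad d(I,\ap)=\#N(I,\ap),\qquad
  b(I,\ap)=a_I-a_{I\setminus\{\ap\}},\\
  \esi(I,\ap)=\sum_{\beta\in N(I,\ap)}\bigl(f(|\beta|/h_I)-1\bigr).
\end{gather*}
The number $\esi(I,\ap)$, called the {\it excess}, does not depend on the scaling of the inner
product. Hence it depends only on the coloured Dynkin diagram $(I,\ap)$.

The following subtraction argument resembles the proof of \cite[Theorem~0.2]{P08}.

\begin{lm}  \label{lm:subtract}
We have \ $3b(I,\ap)/(2h_I)\ge d(I,\ap)+\frac12$.
\end{lm}
\begin{proof}
Let $C$ run over the components of $I\setminus\{\ap\}$. Then
\[
 3b(I,\ap)=h_I\dim\g_I-\sum_C h_C\dim\g_C\ge h_I\Bigl(\dim\g_I-\sum_C\dim\g_C\Bigr)
 =h_I\bigl(2d(I,\ap)+1\bigr). \qedhere
\]
\end{proof}

\subsection{A multiplicative count of edges}
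An edge of type $\ap_i$ in the Hasse diagram of $\Delta^+$ is a pair of positive roots
$(\beta,\beta-\ap_i)$. In the simply-laced case there are $h-2$ edges of each type \cite{P06}, and the
next result says that the product of the ratios $\hot(\beta)/\hot(\beta-\ap_i)$ over these edges is the
coefficient of $\ap_i$ in $2\rho$. Formulae of this kind occur in Kostant's work on the Toda
lattice \cite{Ko}, and we claim no novelty for it.

\begin{prop}  \label{prop:edges}
If $2\rho=\sum_i r_i\ap_i$, then \
$\prod_{\beta\in\Delta^+}|\beta|^{(\beta,\ap_i^\vee)}=r_i/\nu_i^2$.
\end{prop}
\begin{proof}
The reflection $s_i$ permutes $\Delta^+\setminus\{\ap_i\}$, so
$\prod_\beta\nu_\beta^{(\beta,\ap_i^\vee)}=\nu_i^2$. Thus the claim is that
$\prod_\beta(\rho,\beta^\vee)^{(\beta,\ap_i^\vee)}=r_i$. Interchanging roots and coroots, we write
$2\rho^\vee=\sum c_i\ap_i^\vee$ and prove that
\begin{equation}  \label{eq:dual}
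  \prod_{\beta\in\Delta^+}\hot(\beta)^{(\lb,\beta^\vee)}=\prod_i c_i^{\lb_i}
  \qquad\text{for all }\ \lb=\sum_i\lb_i\ap_i .
\end{equation}
Both sides are multiplicative in $\lb$, so we may assume that $\lb$ is a dominant weight.

Let $E_i,F_i$ be Chevalley generators, $E=\sum E_i$, $F_0=\sum F_i$, and $F=\sum c_iF_i$.
Then $(E,2\rho^\vee,F)$ is an $\mathfrak{sl}_2$-triple, and $\exp F$ conjugates $E+\rho^\vee$ to
$E-\rho^\vee$. For $\mu$ in the Cartan subalgebra, $\exp\bigl((\ap_i,\mu)F_i\bigr)$
conjugates $E+\mu$ to $E+s_i\mu$. Take a reduced expression $w_0=s_{i_1}\cdots s_{i_m}$ and put
$\beta_j=s_{i_1}\cdots s_{i_{j-1}}\ap_{i_j}$. Since $\mathrm{ad}\,E$ is injective on $\mathfrak n^-$,
the stabiliser of $E+\rho^\vee$ in $\exp\mathfrak n^-$ is trivial. Hence
\[
   \exp F=\exp\bigl(\hot(\beta_m)F_{i_m}\bigr)\cdots\exp\bigl(\hot(\beta_1)F_{i_1}\bigr).
\]
Apply both sides to a highest weight vector $v$ of weight $\lb$, normalised by
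$\langle v,v\rangle=1$ for the contravariant form. After $j$ steps, the vector on the right lies
in the Demazure module with lowest weight $s_{i_j}\cdots s_{i_1}\lb$. Therefore only extremal weight
vectors contribute to the component of weight $w_0\lb$ (cf.~\cite{BZ}). In terms of divided powers,
\[
   F^{(M)}v=Cv',\qquad\text{where }\ M=(\lb,2\rho^\vee),\quad
   v'=F_{i_m}^{((\lb,\beta_m^\vee))}\cdots F_{i_1}^{((\lb,\beta_1^\vee))}v,
\]
and $C$ is the left-hand side of \eqref{eq:dual}. Here $\langle v',v'\rangle=1$.
As the $c_i$ are invariant under the diagram automorphism $-w_0$, we also have
$F^{(M)}v=\prod_i c_i^{2\lb_i}\cdot F_0^{(M)}v$. Finally, $E^{(M)}F^{(M)}v=v$ by
$\mathfrak{sl}_2$-theory. Thus
$1=\langle F_0^{(M)}v,F^{(M)}v\rangle=C^2\prod_ic_i^{-2\lb_i}$.
\end{proof}

For $I\subset\Pi$ and $t>0$, set
\[
    y_I(t)=\sum_{\beta\in\Delta^+_I}\log\bigl(t/|\beta|\bigr)\,\beta .
\]
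Write $2\rho_I=\sum r_i^I\ap_i$. Proposition~\ref{prop:edges} is unaffected by rescaling the inner
product. Applied to the components of $I$, it gives
\begin{equation}  \label{eq:yI}
   \nu_i\,e^{-(y_I(t),\ap_i^\vee)}=\frac{r_i^I}{\nu_i\,t^2}\qquad\text{for }\ap_i\in I .
\end{equation}

\section{The Toda trajectory of a flag variety}  \label{sec:toda}

\noindent
In this section, $X=G/P_J$. Let $\sigma_w$ denote the Schubert classes, and put $\sigma_i=\sigma_{s_i}$.
Recall that $c_1(X)=\sum_{\ap_i\notin J}(2\rho-2\rho_J,\ap_i^\vee)\sigma_i$.

By Cheong and Li \cite{CL}, the matrix of multiplication by $c_1(X)$ in the Schubert basis of
$QH^*(X)|_{q=1}$ is non-negative and irreducible. By the Perron--Frobenius theorem, there is a unique
linear form $\chi$ such that $\chi(c_1*a)=T(X)\chi(a)$ and $\chi(1)=1$, and it is positive on all Schubert
classes. For any $a'$, the form $a\mapsto\chi(a'*a)$ lies in the same eigenspace. Hence
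$\chi$ is a ring homomorphism and $\chi(c_1)=T(X)$.

Let $Q^\vee$ be the coroot lattice and $\Gr$ the affine Grassmannian of $G$. The Pontryagin
ring $H_*(\Gr,\BR)$ has the Schubert basis $\xi_{wt_\lb}$, where $\lb\in Q^\vee$ is antidominant and
$w\in W$ is minimal in its coset modulo the stabiliser of $\lb$. The complex dimension of $\xi_{wt_\lb}$ is
$\ell(wt_\lb)=-(2\rho,\lb)-\ell(w)$.

\begin{thm}[Peterson; Lam--Shimozono \cite{LS}, see also \cite{Ch}]  \label{thm:PLS}
There is a ring homomorphism $\Psi_J\colon H_*(\Gr)\to QH^*(G/P_J)[q^{-1}]$ with the following values.
If, for all $\beta\in\Delta_J^+$,
\[
  (\lb,\beta)=0\ \text{ when }w\beta>0,\qquad (\lb,\beta)=-1\ \text{ when }w\beta<0,
\]
then $\Psi_J(\xi_{wt_\lb})=q^\lb\sigma_{wW_J}$, where $\lb$ is taken modulo the coroots of $J$.
Otherwise, $\Psi_J(\xi_{wt_\lb})=0$. The map $\Psi_\varnothing$ identifies $QH^*(G/B)[q^{-1}]$ with
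the localisation of $H_*(\Gr)$ at the classes $\xi_{t_\lb}$.
\end{thm}

Let $D$ be the cap product with the ample generator of $H^2(\Gr,\BZ)$. Since $\Gr$ is simply connected,
this generator is primitive. Hence $D$ is a locally nilpotent derivation of $H_*(\Gr)$, and it extends
to a derivation of $QH^*(G/B)[q^{-1}]$. The Chevalley formula \cite[Ch.\,XI]{Ku} says that
$D\xi_{wt_\lb}$ is a sum over the basis elements $\xi_{w't_\mu}$ such that $wt_\lb$ covers $w't_\mu$ in
the Bruhat order. Such elements differ by an affine reflection, so $w\lb-w'\mu=m\beta^\vee$ for a root
$\beta$ and an integer $m>0$. The coefficient of $\xi_{w't_\mu}$ is then $m\nu_\beta$.

\begin{lm}  \label{lm:D}
In $QH^*(G/B)[q^{-1}]$, we have \ $Dq^\lb=-\sum_i(\lb,\ap_i^\vee)\,q^\lb\sigma_i$ \ and \
$D\sigma_i=-\nu_i\,q^{\ap_i^\vee}$.
\end{lm}
\begin{proof}
Take $\lb$ such that all $m_i=-(\lb,\ap_i)$ are large. If $w't_\mu\le t_\lb$, then $\mu-\lb$ is a sum
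of, say, $c\ge0$ simple coroots, and $\ell(w't_\mu)=\ell(t_\lb)-2c-\ell(w')$. Hence $t_\lb$ covers
exactly the elements $s_it_\lb$, with coefficients $m_i\nu_i=-(\lb,\ap_i^\vee)$. This gives the first
formula, because such $\lb$ generate $Q^\vee$.

An element covered by $s_it_\lb$ is either $wt_\lb$ with $\ell(w)=2$, or $t_{\lb+\ap_j^\vee}$.
In the first case, $w\lb$ and $s_i\lb$ have equal norms. So a cover occurs exactly when
$w=s_\beta s_i$ for a root $\beta$, and its coefficient $\pm(s_i\lb,\beta^\vee)$ is linear in $\lb$.
In the second case, $m_i\ap_i^\vee-\ap_j^\vee$ must be proportional to a root, which forces $j=i$.
This cover does occur, since $t_{\ap_i^\vee}s_i$ is a reflection, and its coefficient is $(m_i-1)\nu_i$.
Thus $q^{-\lb}D(q^\lb\sigma_i)+\nu_iq^{\ap_i^\vee}$ is linear in $\lb$. By the Leibniz rule, so is
$q^{-\lb}D(q^\lb\sigma_i)-D\sigma_i$. Comparing the values at $\lb$ and $2\lb$ yields the second
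formula.
\end{proof}

\begin{prop}  \label{prop:toda}
There is a smooth curve $y(t)$, $t>0$, in the real span of $\Pi$ with the following properties, where
$Q_i=\nu_ie^{-(y,\ap_i^\vee)}$.

1) \ $y''=-\sum_iQ_i\ap_i^\vee$ \ and \ $\frac12\|y'\|^2=\sum_iQ_i$.

2) \ $y=O(\log t)$ and $y'\to0$ as $t\to\infty$.

3) \ The difference $y-y_J$ is analytic at $t=0$ and equals $tx+O(t^2)$, where $x$ is orthogonal
to $J$ and $(2\rho,x)=T(X)$.
\end{prop}
\begin{proof}
Consider the ring homomorphism $\chi_t=\chi\circ\Psi_J\circ\exp(tD)$ from $H_*(\Gr)$ to $\BR$.
Its value on a Schubert class is a polynomial in $t$ with non-negative coefficients. This polynomial
is non-zero, because the Schubert variety has positive degree. Hence, for $t>0$, the map $\chi_t$ extends to
$QH^*(G/B)[q^{-1}]$, and we can define $y(t)$ by
\[
   \chi_t(q^\lb)=e^{-(y(t),\lb)},\qquad\lb\in Q^\vee .
\]
As $\frac{d}{dt}\chi_t=\chi_t\circ D$, Lemma~\ref{lm:D} gives $y'=\sum\chi_t(\sigma_i)\ap_i^\vee$ and
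$y''=-\sum Q_i\ap_i^\vee$.

Write $y=\sum y_i\ap_i$, and choose $m>0$ such that $m\varpi_i^\vee\in Q^\vee$ for all fundamental
coweights $\varpi_i^\vee$. Then $y_i=\frac1m\log p_i$, where $p_i(t)$ is the polynomial
$\chi_t(\xi_{t_\lb})$ for $\lb=-m\varpi_i^\vee$. This proves 2) and shows that $y''\to 0$, so $Q_i\to0$ at infinity.
The function $\frac12\|y'\|^2-\sum Q_i$ has zero derivative and tends to $0$. This proves 1).

By Theorem~\ref{thm:PLS}, $p_i(0)=0$ if $\ap_i\in J$ and $p_i(0)=1$ if $\ap_i\notin J$. In the latter
case, Lemma~\ref{lm:D} gives $D\xi_{t_\lb}=m\nu_i\,\xi_{s_it_\lb}$, whence $y_i'(0)=\nu_i\chi(\sigma_i)$.
Therefore
\[
    y=\mu\log t+c+tx+O(t^2),
\]
with an analytic remainder. Here $\mu=\sum_{\ap_j\in J}\mu_j\ap_j$ with all $\mu_j>0$, and the vectors $c$ and
$x-\sum_{\ap_i\notin J}\chi(\sigma_i)\ap_i^\vee$ lie in the span of $J$. For $\ap_j\in J$, the
equation $y_j''=-\nu_jQ_j$ becomes
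\[
   \mu_jt^{-2}+O(1)=\nu_j^2\,t^{-(\mu,\ap_j^\vee)}e^{-(c,\ap_j^\vee)}
   \bigl(1-t(x,\ap_j^\vee)+O(t^2)\bigr).
\]
It follows that $\mu=2\rho_J$, $e^{-(c,\ap_j^\vee)}=r_j^J/\nu_j^2$, and $(x,\ap_j)=0$. By
\eqref{eq:yI}, we get $\mu\log t+c=y_J(t)$. Finally,
$(2\rho,x)=(2\rho-2\rho_J,x)=\chi(c_1)=T(X)$.
\end{proof}

\section{Lower bounds associated with $\BZ$-gradings}  \label{sec:bounds}

\noindent
We keep $X=G/P_J$ and compare its trajectory $y$ with the curves $y_I$.
For $I\subset\Pi$, a vector $\pi$, and $t,u>0$, define
\[
  \Phi_{I,\pi}(t,u)=\bigl(2\rho,y'(t)\bigr)+\bigl(\mathbf p,\,y(t)-y_I(u)\bigr)
  -\frac{a_I}{u}-\frac u2\|\pi\|^2,\qquad\text{where }\ \mathbf p=\frac{2\rho_I}{u}+\pi .
\]

\begin{lm}  \label{lm:monotone}
For any $s\ge0$, the function $t\mapsto\Phi_{I,\pi}(t,t+s)$ is non-increasing.
\end{lm}
\begin{proof}
Put $u=t+s$ and $z=y(t)-y_I(u)$. By \eqref{eq:yI} and the inequality $e^{-w}\ge1-w$,
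\[
  \sum_iQ_i\ge\sum_{\ap_i\in I}\frac{r_i^I}{\nu_iu^2}\bigl(1-(z,\ap_i^\vee)\bigr)
  =\frac{a_I}{2u^2}-\frac{(2\rho_I,z)}{u^2}.
\]
By Proposition~\ref{prop:toda}, $(2\rho,y'')=-2\sum Q_i=-\frac12\|y'\|^2-\sum Q_i$. Also,
$y_I'(u)=2\rho_I/u$. Hence the derivative of our function is at most
\[
  -\frac12\|y'\|^2+\Bigl(\mathbf p,\,y'-\frac{2\rho_I}{u}\Bigr)+\frac{a_I}{2u^2}-\frac12\|\pi\|^2
  =-\frac12\|y'-\mathbf p\|^2 . \qedhere
\]
\end{proof}

Consider a chain $J=J_0\subset J_1\subset\dots\subset J_k=\Pi$. It divides the roots of positive degree
into the layers $N_j=\Delta^+_{J_j}\setminus\Delta^+_{J_{j-1}}$. Put $b_j=2\sum_{\beta\in N_j}|\beta|$.

\begin{thm}  \label{thm:chain}
Let $t_1\le\dots\le t_{k-1}\le\tau\le t_k$ be positive numbers. Set $\eta=1/\tau-1/t_k$, $a=a_{J_{k-1}}$, and
$B_j=\sum_{\beta\in N_j}f(|\beta|/t_j)$. Then
\begin{multline*}
  T(X)\ge\sum_{j<k}\Bigl((1-\eta t_j)B_j+\eta t_j\cdot\frac{3b_j}{2t_j}\Bigr)\\
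  +B_k+\frac{b_k(t_k-\tau)}{2t_k^2}
  -a\Bigl(\eta-\frac{\log(t_k/\tau)}{t_k}+\frac{\tau\eta^2}{2}\Bigr).
\end{multline*}
\end{thm}
\begin{proof}
The vector $\lb_j=2\rho_{J_j}-2\rho_{J_{j-1}}$ lies in the span of $J_j$ and is orthogonal to $J_{j-1}$.
Moreover, $\|\lb_j\|^2=(2\rho,\lb_j)=b_j$. For $0\le j<k$, put
\[
   \pi_j=\sum_{i>j}\frac{\lb_i}{t_i}-2\eta\rho_{J_{k-1}} .
\]
Then $(\pi_j,v)=-\eta(2\rho,v)$ for all $v$ in the span of $J_j$. Put also
\[
  L_j=\bigl(2\rho,\,y_{J_j}(t_j)-y_{J_{j-1}}(t_j)\bigr)=\sum_{\beta\in N_j}2|\beta|\log(t_j/|\beta|),
\]
so that $B_j=(L_j+b_j/2)/t_j$.

The points $t_1,\dots,t_{k-1},\tau$ cut $(0,\infty)$ into $k+1$ intervals, some of which may be
degenerate. Number them from $0$ to $k$. Let $\Phi(t)=\Phi_{J_j,\pi_j}(t,t)$ on the $j$-th interval for
$j<k$, and $\Phi(t)=\Phi_{\Pi,0}(t,t+t_k-\tau)$ on the last one. By Proposition~\ref{prop:toda},
$\Phi$ tends to $(2\rho,x)+(2\rho_J,x)=T(X)$ at $0$, and to $0$ at infinity. By
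Lemma~\ref{lm:monotone}, $T(X)$ is at least the sum of the drops of $\Phi$ at the cutting points.

At each cutting point, the two adjacent expressions have the same vector $\mathbf p$. For $1\le j<k$, we have
$\|\pi_{j-1}\|^2-\|\pi_j\|^2=b_j/t_j^2-2\eta b_j/t_j$. Hence the drop at $t_j$ is
\[
  \Bigl(\frac1{t_j}-\eta\Bigr)L_j+\frac{b_j}{t_j}-\frac{b_j}{2t_j}+\eta b_j
  =(1-\eta t_j)B_j+\frac32\eta b_j .
\]
At $\tau$, we have $\mathbf p=2\rho/t_k$, and the drop is
\[
  \frac{L_k+a\log(t_k/\tau)}{t_k}-\frac a\tau+\frac{a+b_k}{t_k}
  -\frac\tau2\Bigl(\frac{b_k}{t_k^2}+\eta^2a\Bigr).
\]
This equals the second line of the asserted inequality.
\end{proof}

Taking $k=1$ and $\tau=t_1=t$ proves the first inequality of Theorem~\ref{thm:entropy}. Its
right-hand side is maximal for $\log t=\frac12+\sum p_\beta\log|\beta|$, which gives the second one.

We can now pass from $k$-standard gradings to $1$-standard ones. For $\ap\in\Pi$, put
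\[
  \esi_t(\ap)=\sum_{\beta\in N(\Pi,\ap)}\bigl(f(|\beta|/t)-1\bigr),\qquad
  \gamma(\ap)=\frac{b(\Pi,\ap)}{2h^2}-\frac{a_{\Pi\setminus\{\ap\}}}{h(h-1)(h-\frac12)},
\]
and $\esi(\ap)=\esi_h(\ap)=\esi(\Pi,\ap)$.

\begin{cl}  \label{cl:reduce}
Suppose there are $k$ coloured roots, and let $\ap$ be any one of them. Then there are excesses
$\esi^{(1)},\dots,\esi^{(k-1)}$ of $1$-standard gradings of proper connected subdiagrams of\/ $\Pi$ such that

1) \ $T(X)-\dim X\ge\esi(\ap)+\gamma(\ap)+\sum_j\min\{\esi^{(j)},\frac12\}$;

2) \ $T(X)-\dim X\ge\esi_t(\ap)+\sum_j\esi^{(j)}$, provided that $t\ge h_I$ for all connected $I\ne\Pi$.
\end{cl}
\begin{proof}
Set $J_{k-1}=\Pi\setminus\{\ap\}$. Given $J_j\ne J$ with $j<k$, consider its components that contain a
coloured root, and choose among them a component $I$ with the largest $h_I$. Delete a coloured root
$\ap'\in I$ from $J_j$ to obtain $J_{j-1}$. Put $t_j=h_I$ and $\esi^{(j)}=\esi(I,\ap')$. Then
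$t_1\le\dots\le t_{k-1}\le h-1$, $N_j=N(I,\ap')$, and $B_j=\#N_j+\esi^{(j)}$. Moreover,
$\sum_{j\le k}\#N_j=\dim X$. Part 2) is Theorem~\ref{thm:chain} with $\tau=t_k=t$.

For 1), take $\tau=h-1$ and $t_k=h$. Since $0\le\eta t_j\le1$, Lemma~\ref{lm:subtract} shows that the
$j$-th summand, $j<k$, is at least $\#N_j+\min\{\esi^{(j)},\frac12\}$. Since
$\log\frac h{h-1}\ge\frac2{2h-1}$, the coefficient of $-a$ is at most
\[
  \frac1{h(h-1)}\Bigl(\frac1{2h-1}+\frac1{2h}\Bigr)\le\frac1{h(h-1)(h-\frac12)} . \qedhere
\]
\end{proof}

\section{On the excess of $1$-standard gradings}  \label{sec:cases}

\noindent
Put $\vp=f-1$ and $\kappa=\vp(\frac12)=\log2-\frac12=0.1931\ldots$ The function $\vp$ is concave, with
$\vp(0)=-1$ and $\vp(1)=0$. It is negative on $[0,s_0)$ and non-negative on $[s_0,1]$, where
$\frac14<s_0<\frac27$. The tangents at $1$ and $\frac12$ give
\begin{equation}  \label{eq:tangent}
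   \vp(1-s)\le s,\qquad \vp(\tfrac12-s)\le\kappa(1-2s).
\end{equation}
The {\it string\/} $[x,x']$ is the set $\{x,x+1,\dots,x'\}$, and its {\it value\/} is the sum of
$\vp(z/h)$ over its elements $z$. Set $S(u,v)=\int_u^v\vp(z/h)\,dz$. By concavity, the value of
$[x,x']$ is at least $S(x-\frac12,x'+\frac12)$. We call $x-\frac12$ and $x'+\frac12$ the {\it left\/}
and {\it right ends\/} of the string. A sum of such integrals does not change if the left and right ends are
matched in another way.

\begin{lm}  \label{lm:strings}
Let $h\ge2$ be an integer and $0\le u\le v\le h$.

a) The value of $[1,h-1]$ is at least $\omega(h):=\dfrac12-\dfrac{3+\log h}{6h}$.

b) For integers $1\le j\le h/2$, the value of $[j,h-j]$ exceeds $0.19$.

c) If\/ $4u+v\ge h$ and $4u+3v\ge2h$, then $S(u,v)\ge0$.

d) If\/ $4u+v\ge h$, $u+v\le h$ and $v\ge h/2$, then $S(u,v)\ge\dfrac{2\kappa}{3h}(4u+v-h)(v-u)$.
\end{lm}

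\noindent
Note that $\omega$ is increasing, with $\omega(2)>0.19$, $\omega(5)>0.34$, $\omega(6)>0.36$,
$\omega(8)>0.39$, and $\omega(10)>0.41$.

\begin{proof}
a) Since $S(0,h)=0$, the trapezoidal rule with integral remainder shows that the value is
\[
  \frac12-\frac1h\sum_{j=0}^{h-1}\int_j^{j+1}\frac{(z-j)(j+1-z)}{z}\,dz .
\]
The integral for $j=0$ is $\frac12$. For $j\ge1$, it is at most $\frac16\int_j^{j+1}dz/z$, because
$1/z$ is convex.

b) The sum $\vp(s)+\vp(1-s)$ increases on $[0,\frac12]$, so the value is a concave function of $j$.
For $j=1$, use a). For $j=\lfloor h/2\rfloor$, the value is $\kappa$ if $h$ is even and at least
$\vp(\frac13)+\vp(\frac23)>0.27$ if $h$ is odd.

c), d) The mean of $\vp$ over an interval is a concave function of the pair of endpoints. It is $0$ at
$(0,1)$ and $\vp(s)$ at $(s,s)$. It is positive at $(\frac18,\frac12)$, since
$\int_{1/8}^{1/2}\vp=(13\log2-9)/64>0$. In c), the point $(u/h,v/h)$ lies in the convex hull of
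$(0,1)$, $(\frac18,\frac12)$, $(\frac27,\frac27)$, $(1,1)$. In d), it lies in the convex hull of
$(0,1)$, $(\frac18,\frac12)$, $(\frac12,\frac12)$, and the barycentric coordinate of the last vertex
is $2(4u+v-h)/(3h)$.
\end{proof}

We say that a simple root is {\it quadric\/} if it is $\ap_1$ for $\GR Bn$ ($n\ge2$) or $\GR Dn$
($n\ge4$), $\ap_2$ for $\GR A3$, or one of $\ap_3,\ap_4$ for $\GR D4$. We regard $\GR C2$ as $\GR B2$.

\begin{thm}  \label{thm:excess}
1) In the classical types, $\esi(\ap)>0$ for all $\ap$. In types $\mathbf A$, $\mathbf B$, $\mathbf D$,
we even have $\esi(\ap)>0.15$.

2) If $\ap$ is quadric, then $\esi(\ap)+\gamma(\ap)>0.85$.

3) We have $\esi(\ap_p)+\gamma(\ap_p)>1$ in the following cases:
\begin{itemize}
\item $\GR An$ $(n\ge4)$ or $\GR Bn$ $(n\ge3)$, and $2\le p\le n-1$;
\item $\GR Cn$ $(n\ge3)$ or $\GR Dn$ $(n\ge5)$, and $2\le p\le n$;
\item $\GR D4$ or $\GR G2$, and $p=2$; \ $\GR F4$, and any $p$.
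\end{itemize}

4) For every $\ap$, we have $\esi(\ap)>1$ in types $\GR E6$, $\GR E7$, and $\esi_{24}(\ap)>1$ in type
$\GR E8$.
\end{thm}
\begin{proof}
We write $\esi,\gamma,b,d$ for the numbers attached to $(\Pi,\ap_p)$.

\smallskip\noindent
\textbullet\quad {\it Exceptional types and small ranks.}
Put $\mathcal E_I=2\sum_{\beta\in\Delta_I^+}|\beta|\log|\beta|$. Then
\[
   \esi_t(\ap)=\frac{b\,(\log t+\frac12)-\mathcal E_\Pi+\mathcal E_{\Pi\setminus\{\ap\}}}{t}-d .
\]
The number $\mathcal E_I$ is additive over the components of $I$, and by Proposition~\ref{prop:edges}
it equals $\sum_i(r_i^I/\nu_i)\log(r_i^I/\nu_i^2)$. Here are its values, rounded to two decimals.
A tilde marks a subdiagram consisting of short roots.

\smallskip
\begin{center}\small
\begin{tabular}{ccccccccccc}
$\GR A1$&$\GR A2$&$\GR A3$&$\GR A4$&$\GR A5$&$\GR A6$&$\GR A7$&$\GR D5$&$\GR D6$&$\GR D7$\\ \hline
0&2.77&12.14&32.59&69.14&127.19&212.48&151.66&325.87&604.29
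\end{tabular}

\medskip
\begin{tabular}{cccccccc}
$\GR E6$&$\GR E7$&$\GR E8$&$\GR F4$&$\GR B3$&$\GR C3$&$\GRs1\subset\GR F4$&$\GRs2\subset\GR F4$\\ \hline
517.78&1643.55&6365.69&214.53&28.33&16.55&$-0.69$&$-1.39$
\end{tabular}
\end{center}

\smallskip\noindent
The results are collected in Table~\ref{tabl}. The entries for $\GR G2$ and for the classical types are
sums of at most seven values of $\vp$ and are computed directly. The table covers all assertions on
the exceptional types.

\begin{table}[htb]
\caption{Some $1$-standard gradings; decimal entries are rounded down}  \label{tabl}
\begin{center}\small
\begin{tabular}{clrrc||clrrcc}
$\g$&$\Pi\setminus\{\ap\}$&$d$&$b$&$\esi_t$&$\g$&$\Pi\setminus\{\ap\}$&$d$&$b$&$\esi$&$\gamma$\\
\hline\hline
$\GR E6$&$\GR D5$&16&192&1.24&$\GR F4$&$\GR B3$&15&121&0.57&0.68\\
$t=12$&$\GR A5$&21&242&1.80&&$\GR C3$&15&128&1.36&0.74\\
&$\GR A4\GR A1$&25&270&1.72&&$\GR A2\GRs1$&20&147&0.44&0.89\\
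&$\GR A2\GR A2\GR A1$&29&294&1.44&&$\GR A1\GRs2$&20&150&0.96&0.91\\ \hline
$\GR E7$&$\GR E6$&27&486&1.99&$\GR G2,\ap_2$&$\GRs1$\rule{0pt}{2.7ex}&5&18&0.52&0.54\\
$t=18$&$\GR D6$&33&578&2.66&$\GR B2,\ap_2$&$\GR A1$&3&8&0.16&\\
&$\GR A6$&42&686&2.96&$\GR B3,\ap_2$&$\GR A1\GRs1$&7&32&0.69&0.60\\
&$\GR D5\GR A1$&42&676&2.44&$\GR B3,\ap_3$&$\GR A2$&6&27&0.27&\\
&$\GR A5\GR A1$&47&726&2.27&$\GR C3,\ap_2$&$\GRs1\GR A1$&7&25&0.47&0.70\\
&$\GR A4\GR A2$&50&750&1.92&$\GR C3,\ap_3$&$\GRs2$&6&24&0.83&0.65\\
&$\GR A3\GR A2\GR A1$&53&768&1.17\\ \cline{1-5}
$\GR E8$&$\GR E7$&57&1682&4.01\\
$t=24$&$\GR D7$&78&2116&6.22\\
&$\GR E6\GR A1$&83&2166&5.28\\
&$\GR A7$&92&2312&5.93\\
&$\GR D5\GR A2$&97&2352&4.64\\
&$\GR A6\GR A1$&98&2366&4.65\\
&$\GR A4\GR A3$&104&2420&3.49\\
&$\GR A4\GR A2\GR A1$&106&2430&2.63\\ \hline
\end{tabular}
\end{center}
\end{table}

For the classical series, we decompose into strings the multiset $\mathcal H$ of weighted heights of the roots in
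$N(\Pi,\ap_p)$. The decompositions are read off from the standard coordinates of $\rho$.

\smallskip\noindent
\textbullet\quad {\it $\GR An$ with any $p$, and $\GR Dn$ with $p\ge n-1$.}
For $\GR An$, the multiset $\mathcal H$ is the union of the strings $[j,h-j]$, $1\le j\le\min\{p,h-p\}$.
For $\GR Dn$, it is the union of the strings $[j,h-j]$ with $j=1,3,\dots,2\lfloor n/2\rfloor-1$.
By Lemma~\ref{lm:strings}, $\esi\ge\omega(h)$, and
\begin{equation}  \label{eq:short}
   \esi>\omega(h)+0.19\quad\text{unless $\g=\GR An$ and $p\in\{1,n\}$.}
\end{equation}

\noindent
\textbullet\quad {\it $\g=\mathfrak{so}_{h+2}$ and $p\le(h-1)/2$.} This means $\GR Bn$ with
$p\le n-1$ or $\GR Dn$ with $p\le n-2$. We claim that
\begin{equation}  \label{eq:so}
    \esi\ge\omega(h).
\end{equation}
The case $(h,p)=(5,2)$ is in Table~\ref{tabl}, and we exclude it. To obtain $\mathcal H$, take the
strings $[1,h-2i+1]$, $1\le i\le p$, together with $[\frac h2-p+1,\frac h2]$, and remove the strings
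$[1,l]$, $1\le l\le p-1$, which come from $\GR A{p-1}$. Set aside $[1,h-1]$, whose value is at least
$\omega(h)$. Cancel each $[1,h-2i+1]$ with $h-2i+1\le p-1$ against the equal string $[1,l]$.

What remains is a union of $m+1$ strings, where $m\le p-1$. Their left ends are $\frac{h+1}2-p\ge1$ and $m$
distinct numbers among $\frac32,\frac52,\dots,p-\frac12$. Their right ends are $\frac{h+1}2$ and
$h-2j-\frac12$, $1\le j\le m$. The latter $m$ numbers are at least $p+\frac12$, and no left end exceeds a right
end. Order the left ends as $u_1\le u_2\le\cdots$ and the right ends as $v_1\ge v_2\ge\cdots$.
It suffices to check that Lemma~\ref{lm:strings}c) applies to every pair $(u_j,v_j)$.

We have $u_1\ge1$, and $u_j\ge j-\frac12$, $v_j\ge3$ for $j\ge2$. Suppose that $v_j\ge h-2j-\frac12$.
Then $4u_j+v_j\ge h$. Moreover, $4u_j+3v_j$ is at least $2h-1+v_1$ for $j=1$ and at least
$2h-3+v_j$ for $j\ge2$, as required. The assumption on $v_j$ holds for $j\le m$. It also holds for $j=m+1$
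if a cancellation took place, since then $h-2(m+1)-\frac12\le p-\frac12$. So it can fail only if
$j=m+1=p$ and $v_j=\frac{h+1}2$. In that case $u_j\ge\max\{\frac{h+1}2-p,\,p-\frac12\}\ge\frac h4$,
and both conditions hold again. This proves \eqref{eq:so}.

If $p=1$, then $\mathcal H=[1,h-1]\cup\{h/2\}$, $b=h^2$, and
$a_{\Pi\setminus\{\ap\}}=h(h-1)(h-2)/6$. These data are valid for all quadric roots, and here $h\ge3$. Hence
\[
  \esi+\gamma\ge\omega(h)+\kappa+\frac13+\frac1{4h-2}>1.02-\frac{3+2\log h}{12h}>0.85 ,
\]
which is part 2).

\smallskip\noindent
\textbullet\quad {\it $\GR Bn$ and $p=n$.} In view of Table~\ref{tabl}, we assume that $n\ge4$, so
$h=2n-1\ge7$. Put $m=\lfloor n/2\rfloor$. Then $\mathcal H$ is the union of $[\frac12,n-\frac12]$ and
the strings $[2j,2n-2j]$, $1\le j\le m$. Matching the ends anew, we obtain
\[
  \esi\ge S(0,h-\tfrac12)+\sum_{j=1}^{m-1}S(2j-\tfrac12,\,h-2j-\tfrac12)+S(2m-\tfrac12,\,n).
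\]
The first term equals $-S(h-\frac12,h)\ge-1/(8h)$, by \eqref{eq:tangent}. The other terms are non-negative by
Lemma~\ref{lm:strings}c), and the term with $j=1$ is at least $\kappa$ by Lemma~\ref{lm:strings}d).
Thus $\esi\ge\kappa-\frac1{56}>0.15$.

\smallskip\noindent
\textbullet\quad {\it $\GR Cn$, $n\ge3$.} We double all weighted heights and use
$H=2h=2n+2$ in place of $h$. Then $\mathcal H$ is obtained from the strings $[1,H-2i]$, $1\le i\le p$, by
removing the strings $[1,l]$, $0\le l\le p-1$, and the points $H/2-i$, $1\le i\le p$.
Cancel equal strings as above. A string $[1,H-2i]$ survives if $H-2i\ge p$, and in particular if $i<H/4$.
From the $i$-th surviving string, subtract the $i$-th shortest surviving $[1,l]$. This leaves a string
$[x_i,H-2i]$ with $i\le x_i\le p$ and $x_1=1$. We compare its value with $\vp(\frac12-\frac iH)$,
which is the cost of removing the point $H/2-i$.

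If $i\ge H/4$, then the cost is negative. The value of the string, if it survives, is non-negative by
Lemma~\ref{lm:strings}c).

Let $2\le i<H/4$, so that $H\ge10$. By \eqref{eq:tangent}, the cost is at most $\kappa(H-2i)/H$. If
$x_i\ge s_0H$, then all terms of the value are non-negative, and the term at $H/2$ equals $\kappa$. If
$x_i<s_0H$, then the value is at least that of $[i,H-2i]$. By Lemma~\ref{lm:strings}d), the latter is
at least
\[
   \frac\kappa H\Bigl(\frac{4i}3-1\Bigr)(H-3i+1)\ge\frac\kappa H(H-2i).
\]
(For $i=2$ this says $2H\ge13$. For $i\ge3$, use $H-3i\ge(H-2i)/2$.)

So only $i=1$ has to be retained, and \eqref{eq:tangent} gives
\begin{equation}  \label{eq:sp}
   \esi\ge\omega(H)-\frac1H-\kappa\Bigl(1-\frac2H\Bigr).
\end{equation}
The right-hand side increases with $H$. It is positive for $H=8$ and exceeds $0.15$ for $H=10$.
This completes the proof of part 1).

\smallskip\noindent
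\textbullet\quad {\it Part 3) for the classical series.} The algebras $\GR B3$ and $\GR C3$ are in
Table~\ref{tabl}. For $\GR Dn$ with $n\ge5$ and $p\ge n-1$, we have $h\ge8$, $b=h^2(h+2)/8$, and
$a_{\Pi\setminus\{\ap\}}=h(h+2)(h+4)/24$. Hence $\gamma\ge\frac58-\frac2{21}>0.52$, while
$\esi>0.58$ by \eqref{eq:short}.

In general, $a_{\Pi\setminus\{\ap\}}=h\dim\g/3-b$, so that
\[
   \gamma=\frac{(2h^2+h+1)\,b-\frac43h^2\dim\g}{2h^2(h-1)(2h-1)} .
\]
This is increasing in $b$. Three families remain, namely
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\g$&$h$&$p$&$b$&$\esi$&$\gamma$\\ \hline
$\mathfrak{sl}_h$&$h\ge5$&$2\le p\le h-2$&$hp(h-p)$&$>0.53$&$>0.48$\\
$\mathfrak{so}_{h+2}$&$h\ge6$&$2\le p\le(h-1)/2$&$p(h+1-p)^2$&$>0.36$&$>0.65$\\
$\mathfrak{sp}_{2h-2}$&$h\ge5$&$2\le p\le h-1$&$p(2h-1-p)^2/2$&$>0.15$&$>0.85$
\end{tabular}
\end{center}
The bounds for $\esi$ are \eqref{eq:short}, \eqref{eq:so}, and \eqref{eq:sp}. In each row, $b$ is
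a unimodal function of $p$, and comparison of the two endpoints shows that it is minimal at $p=2$. For
$p=2$, the bounds for $\gamma$ are equivalent to the positivity of, respectively,
\begin{gather*}
  28h^3-117h^2-61h-150,\qquad 22h^4-123h^3-19h^2-60h+60,\\
  58h^4-327h^3+209h^2-90h+270 .
\end{gather*}
These polynomials equal $120$, $960$, and $420$ at the least admissible $h$, and they increase from there on.
\end{proof}

\begin{ex}  \label{ex:gr25}
For the Grassmannian of planes in $\mathbb C^5$, we have $h=5$ and $\mathcal H=[1,4]\cup[2,3]$.
Here $\esi=0.69\ldots$ and $\gamma=0.48\ldots$, so $T>7.17$. The conjectured bound is $7$, and the true
value is $10\cos(\pi/5)=8.09\ldots$ Theorem~\ref{thm:entropy} alone gives only $6.73\ldots$, which is
why the parameter $\tau$ is needed in Theorem~\ref{thm:chain}.
\end{ex}

\section{Flag varieties and their complete intersections}  \label{sec:final}

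\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to show that $T(X)>\dim X+1$ if $X$ is not a projective space. Suppose first that $G$ is
simple. A proper connected subdiagram of $\Pi$ is classical, $\GR E6$, or $\GR E7$. By
Theorem~\ref{thm:excess}, all the excesses $\esi^{(j)}$ in Corollary~\ref{cl:reduce} are therefore positive.

For $\GR E6,\GR E7,\GR E8$, apply Corollary~\ref{cl:reduce}(2) with $t=12,18,24$, respectively.
If some coloured root is listed in Theorem~\ref{thm:excess}(3), apply Corollary~\ref{cl:reduce}(1) to that root.
Suppose next that there are at least two coloured roots, one of which is quadric. Then all connected subdiagrams are of
type $\mathbf A$, $\mathbf B$, or $\mathbf D$, and Corollary~\ref{cl:reduce}(1) gives
$T(X)-\dim X>0.85+0.15$. Apart from projective spaces, the following varieties are left.

\smallskip
a) $X$ is a quadric of dimension $d\ge3$. This includes the gradings $(\GR B3,\ap_3)$ and
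$(\GR G2,\ap_1)$. The hyperplane class $\sigma$ satisfies $\sigma^{d+1}=4q\sigma$ in quantum
cohomology \cite{Be}. Hence $T(X)=d\chi(\sigma)=d\cdot4^{1/d}>d+\log4>d+1$.

b) $X$ is given by $(\GR Bn,\ap_n)$ with $n\ge4$. The same variety is given by
$(\GR D{n+1},\ap_{n+1})$, which has been treated already.

c) $\g=\GR An$, $n\ge2$, and the coloured roots are $\ap_1,\ap_n$. Then $X$ is the incidence divisor in
$\BP^n\times\BP^n$. It has dimension $2n-1$, and $c_1=n(\sigma_1+\sigma_n)$. If $\sigma_v$ is a Schubert class
with the least value of $\chi$, then $\chi(\sigma_w*\sigma_v)\ge\chi(\sigma_v)$ for all $w$, because the structure
constants are non-negative integers and the left-hand side is non-zero. So $\chi(\sigma_w)\ge1$ for all $w$.
The cup product $\sigma_1^{n-1}\sigma_n$ is the sum of two Schubert classes, those of
$\BP^0\times\BP^{n-1}$ and $\BP^1\times\BP^{n-2}$. Hence $\chi(\sigma_1)^{n-1}\chi(\sigma_n)\ge2$, and
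$T(X)=n\bigl(\chi(\sigma_1)+\chi(\sigma_n)\bigr)>2n$.

\smallskip
Finally, let $X=X_1\times\dots\times X_m$, where $m\ge2$ and the $X_i$ are flag varieties of simple groups, of positive dimension.
The quantum cohomology of $X$ is the tensor product of those of the factors. Hence $\sum T(X_i)$ is an
eigenvalue of $c_1(X)$, and $T(X)\ge\dim X+m$.
\end{proof}

\begin{thm}  \label{thm:ci}
Let $X=G/P$, and let $Y\subset X$ be a smooth connected complete intersection of positive dimension, cut out by sections of nef line
bundles $L_1,\dots,L_c$. Suppose that $c_1(X)-\sum c_1(L_i)$ has degree at least $2$ on every Schubert
line. Then $T(Y)\ge T(X)-c$. Consequently, $T(Y)\ge\dim Y+1$, with equality only if\/ $Y$ is a
projective space.
\end{thm}
\begin{proof}
For a Fano manifold $Z$ and a class $a$ of even degree, put
\[
   s_t(a)=\int_Za\cup[\mathrm{pt}]+\sum_{\delta\ne0}\sum_{m\ge0}
   \langle a,[\mathrm{pt}]\psi^m\rangle_{0,2,\delta}\;t^{c_1(Z)\cdot\delta},
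\]
where $\delta$ runs over the effective curve classes. Then $\mathcal G_Z(t)=s_t(1)$ is the quantum period of
$Z$. The quantum differential equation (see e.g.\ \cite{GGI}) reads
$t\frac d{dt}s_t(a)=s_t(c_1*a)$, where the product is taken at $q^\delta=t^{c_1\cdot\delta}$.
Let $\deg$ be the operator of complex degree, and let $M$ be multiplication by $c_1$ at $q=1$. The linear form
$u_t=s_t\circ t^{-\deg}$ satisfies
\[
    u_t'=u_t\circ(M-\deg/t).
\]
By Gronwall's inequality, $\limsup_{t\to\infty}\frac1t\log|\mathcal G_Z(t)|\le T(Z)$.

Now take $Z=X$, of dimension $d$. The differential equation holds for each curve class separately.
It expresses the coefficient of $\delta$ in $s_t(\sigma_w)$, multiplied by $c_1\cdot\delta$, as a
non-negative combination of coefficients with smaller $\delta$ or with larger $\ell(w)$. Hence all these
coefficients are non-negative. It follows that $(t^du_t)'\ge t^du_t\circ M$ on Schubert classes, and so
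$t^du_t\ge u_1\circ e^{(t-1)M}$ on Schubert classes for $t\ge1$. As $M$ is non-negative and irreducible, we get
$\mathcal G_X(t)\ge Ct^{-d}e^{T(X)t}$ for some $C>0$ and all large $t$.

Write $\mathcal G_X(t)=\sum_\delta g_\delta\,t^{c_1(X)\cdot\delta}$, where $g_\delta\ge0$. Our degree assumption makes
the mirror map trivial, so the quantum Lefschetz theorem \cite{Ki2,CG} gives
\[
   \mathcal G_Y(t)=\sum_\delta g_\delta\,t^{c_1(X)\cdot\delta}\prod_{i=1}^c
   \frac{(L_i\cdot\delta)!}{t^{L_i\cdot\delta}} .
\]
Since $m!/t^m\ge e^{-t}$, we have $\mathcal G_Y(t)\ge e^{-ct}\mathcal G_X(t)$. Thus $T(Y)\ge T(X)-c$.
If $X$ is not a projective space, then Theorem~\ref{thm:main} yields $T(Y)>\dim Y+1$. If $X$ is a
projective space, then the last assertion is Ke's theorem \cite{Ke}.
\end{proof}

\end{document}
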